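\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mv}[1]{\boldsymbol{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Subpolynomial cost option pricing in the rough Bergomi model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rough Bergomi model is neither Markov nor affine. Its option prices are therefore computed by simulation, at a cost of order at least $\varepsilon^{-2}$ for an error $\varepsilon$. Accurate Markov approximations exist, but solving their pricing equations on a grid is asymptotically even more expensive. We show that European put prices can be computed deterministically, with error $\varepsilon$, in $\exp(\mathcal{O}((\log\varepsilon^{-1})^{2/3}))$ operations, which is less than any positive power of $1/\varepsilon$. The result holds for every Hurst index, every volatility of volatility and every correlation in $(-1,1)$. The method uses a nested sequence of root-exponentially convergent rational approximations to turn the volatility into a Markov process with ordered factors. The error of the approximation of order $i-1$ bounds the influence of the $i$th factor, so that the pricing equation can be solved in a very small space of polynomials.
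\end{abstract}

\section{Introduction}

Stochastic volatility models driven by fractional Gaussian processes are widely used in mathematical finance, since they reproduce both the roughness of historical volatility \citep{GJR} and the steep short-term skew of implied volatility. The standard example is the rough Bergomi model of \citet{BFG}, where the asset price $S$ and its variance $V$ are given by
\begin{equation}\label{eq:model}
\begin{gathered}
S_t=\exp\Bigl(\int_0^t\sqrt{V_s}\,dZ_s-\frac12\int_0^tV_s\,ds\Bigr),\\
V_t=\xi(t)\exp\Bigl(\eta X_t-\frac{\eta^2}{2}t^{2H}\Bigr),\qquad
X_t=\sqrt{2H}\int_0^t(t-s)^{H-1/2}\,dW_s .
\end{gathered}
\end{equation}
Here $Z=\rho W+\sqrt{1-\rho^2}\,W^\perp$, and $W,W^\perp$ are independent Brownian motions. The parameters $H\in(0,1)$, $\eta>0$ and $\rho\in(-1,1)$ are the Hurst index, the volatility of volatility and the correlation. We fix a maturity $T>0$ and assume that the forward variance curve $\xi$ is piecewise analytic. That is, $[0,T]$ is divided into finitely many closed intervals, and in the interior of each, $\xi$ agrees with a function that is positive and real analytic on the closed interval. The task is to compute the put price
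\[
P(k)=\E(e^k-S_T)_+
\]
at log-strike $k$. For $\rho\le0$, $S$ is a martingale \citep{Gas19}, and call prices follow by parity.

Unlike in the rough Heston model \citep{ER}, no tractable equation is known for the characteristic function of $\log S_T$, and the standard approach is Monte Carlo simulation \citep{BFG,BLP,MP}. Strong approximation on a time grid is limited to order $H$ in models of this type \citep{NS}, and much effort has therefore gone into weak error estimates \citep{BHT,Gas23,BJP,FSW}. For $H<1/2$, the order $\min(3H+1/2,1)$ has been established under restrictions on the payoff or the volatility function \citep{Gas23,FSW}. Whatever the order, the sampling error forces a cost of order at least $\varepsilon^{-2}$. Sparse grids and quasi-Monte Carlo methods can be faster in experiments \citep{BBT}, but we know of no proof that they, or any other method, improve on this bound for \eqref{eq:model}.

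Another approach is to replace $X$ by a sum of $m$ Ornstein--Uhlenbeck processes \citep{CC,AE,Harms}, for which \citet{BB} obtained an error that is exponentially small in $\sqrt m$. An error $\varepsilon$ then requires only about $\log^2\varepsilon^{-1}$ factors. However, a grid with just two points per factor already has a size that exceeds every power of $1/\varepsilon$. It has thus remained open whether the cost of sampling can provably be beaten in the rough Bergomi model, and by how much.

In this work, we show that the cost is smaller than every power of $1/\varepsilon$. Specifically, Theorem~\ref{thm:main} gives a deterministic method with cost $\exp(\mathcal{O}((\log\varepsilon^{-1})^{2/3}))$. The starting point is the idea that \citet{BMS} used to obtain linear cost inference for Mat\'ern processes: a fractional spectrum is replaced by a root-exponentially accurate rational function, whose partial fractions are Markov processes. They use one approximation of a fixed order. In Section~\ref{sec:rational}, we use all orders at once, and show that the error at order $i-1$ bounds the influence of the $i$th Markov factor on the future. In Section~\ref{sec:pricing}, we convert this bound into a very sparse Hermite expansion of the solution of the pricing equation, and show how the expansion can be computed.

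Several of the tools are known. The poles are of the type introduced by \citet{Newman}, the orthonormal functions are those of Takenaka and Malmquist \citep[see][]{HVW}, and the derivative estimates for Hermite coefficients follow \citet{BCDM}. Hermite hierarchies for Gaussian noise with exponential correlations go back to \citet{TK}. In quantum physics, compressing a Gaussian environment and limiting its occupation numbers has led to polynomial bounds for the spin--boson model \citep{VA}, and polynomial time algorithms are now known for fermionic impurity models \citep{ABC,JJP}. We compare costs in Section~\ref{sec:comparison} and discuss limitations in Section~\ref{sec:discussion}. The time integration algorithm and the proofs are given in two appendices.

\section{Root-exponentially convergent Markov approximation}\label{sec:rational}

Throughout, $C$ denotes a positive constant that depends only on $H,\eta,\rho,T$ and $\xi$, and that may change between occurrences. The accuracy is set by an integer $L$, which is assumed to exceed such a constant.

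We first make the process stationary by the Lamperti transform \citep[see, e.g.,][]{AK}. Let $\tau=\log t$, $dw_\tau=e^{-\tau/2}dW_{e^\tau}$ and $d\zeta_\tau=e^{-\tau/2}dZ_{e^\tau}$, which are white noises on $\R$. Then $X_{e^\tau}=e^{H\tau}U_\tau$, where
\begin{equation}\label{eq:kernel}
U_\tau=\int_{-\infty}^\tau g(\tau-s)\,dw_s,\qquad g(x)=\sqrt{2H}\,e^{-x/2}(1-e^{-x})^{H-1/2},
\end{equation}
and $g$ has norm one in $L_2(0,\infty)$. With $\tau_1=\log T$ and $\sigma_\tau=\sigma(\tau,U_\tau)$, we have
\[
\log S_T=\int_{-\infty}^{\tau_1}\sigma_\tau\,d\zeta_\tau-\frac12\int_{-\infty}^{\tau_1}\sigma_\tau^2\,d\tau,\qquad
\sigma(\tau,x)=\sqrt{\xi(e^\tau)}\exp\Bigl(\frac\tau2+\frac\eta2e^{H\tau}x-\frac{\eta^2}4e^{2H\tau}\Bigr).
\]
The Laplace transform of $g$ is $\hat g(s)=\sqrt{2H}\,\Gamma(H+\frac12)\Gamma(s+\frac12)/\Gamma(s+H+1)$. Hence the spectral density of $U$ decays like that of a Mat\'ern process with smoothness $H$.

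We approximate $\hat g$ by rational functions with nested sets of poles. Let $p_1,p_2,\ldots$ be the distinct numbers
\begin{equation}\label{eq:poles}
2^{j}\Bigl(1+\frac1{s+1}\Bigr),\qquad s=1,2,\ldots,\quad j=0,\ldots,s-1,
\end{equation}
ordered first by $s$ and then by $j$. Note that $p_i\le 2^{1+\sqrt{2i}}$. Define $\mv b\in\R^m$ and the lower triangular $m\times m$ matrix $\mv A$ by
\[
b_i=\sqrt{2p_i},\qquad A_{ii}=-p_i,\qquad A_{ij}=-b_ib_j\quad(j<i),
\]
so that $\mv A+\mv A^\top=-\mv b\mv b^\top$. The components $\varphi_i$ of $\mv\varphi(x)=e^{x\mv A}\mv b$ do not depend on $m$. Let
\[
c_i=\int_0^\infty g(x)\varphi_i(x)\,dx,\qquad g_m=\sum_{i=1}^mc_i\varphi_i,\qquad
\mv Y_\tau=\int_{-\infty}^\tau\mv\varphi(\tau-s)\,dw_s,
\]
with $g_0=0$ and $\mv c=(c_1,\ldots,c_m)^\top$. The approximation of $U_\tau$ is $\mv c^\top\mv Y_\tau$, which is obtained by replacing $g$ by $g_m$ in \eqref{eq:kernel}.

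\begin{theorem}\label{thm:rational}
Let $\kappa=H\log(2)/2$.
\begin{enumerate}
\item[(i)] The functions $\varphi_1,\ldots,\varphi_i$ form an orthonormal basis of the span of $e^{-p_1x},\ldots,e^{-p_ix}$ in $L_2(0,\infty)$. The process $\mv Y$ solves $d\mv Y_\tau=\mv A\mv Y_\tau\,d\tau+\mv b\,dw_\tau$, and $\mv Y_\tau\sim\mathcal N(0,\mv I)$.
\item[(ii)] For all $m\ge0$, $\|g-g_m\|_{L_2}\le Ce^{-\kappa\sqrt m}$.
\item[(iii)] For all $1\le i\le m$ and $x\ge0$,
\begin{equation}\label{eq:influence}
|(\mv c^\top e^{x\mv A})_i|\le\|g-g_{i-1}\|_{L_2}\le Ce^{-\kappa\sqrt i}.
\end{equation}
\end{enumerate}
\end{theorem}

Part (iii) is the essential one. The coordinates of $\mv Y_\tau$ all have unit variance, but changing the $i$th coordinate by one unit moves the whole future path of $\mv c^\top\mv Y$ by at most $Ce^{-\kappa\sqrt i}$.

\begin{remark}
\citet{BMS} use a best rational approximation in the spectral density, and obtain independent Markov processes. We approximate the causal factor $\hat g$ instead, because the correlation between price and volatility requires all factors to be driven by $w$. We use \eqref{eq:poles} because \eqref{eq:influence} requires nested poles. The coefficients are explicit: partial fractions in \eqref{eq:TM} below give $\varphi_i(x)=\sum_{j\le i}\gamma_{ij}e^{-p_jx}$, and then $c_i=\sum_{j\le i}\gamma_{ij}\hat g(p_j)$.
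\end{remark}

We also need the volatility to be bounded, without losing analyticity. Let $\ell=2L+1$ and define the $2\pi\ell$-periodic function
\[
\chi(x)=\ell\sum_{n=0}^L\binom{2n}{n}\frac{\sin^{2n+1}(x/\ell)}{4^n(2n+1)},
\]
which is a truncated series for $\ell\arcsin(\sin(x/\ell))$. From now on, we set
\[
m=\lceil(2L/\kappa)^2\rceil,\qquad \tau_0=\tau_1-4L,\qquad \tilde\sigma(\tau,x)=\sigma(\tau,\chi(x)),\qquad
\tilde\sigma_\tau=\tilde\sigma(\tau,\mv c^\top\mv Y_\tau),
\]
and define $\log\tilde S=\int_{\tau_0}^{\tau_1}\tilde\sigma_\tau\,d\zeta_\tau-\frac12\int_{\tau_0}^{\tau_1}\tilde\sigma_\tau^2\,d\tau$. For $u\in\R$, let
\[
z=\tfrac12+\ii u,\qquad \Phi(u)=\E S_T^z,\qquad \tilde\Phi(u)=\E\tilde S^z .
\]

\begin{proposition}\label{prop:model}
If $|u|\le e^L$, then $|\Phi(u)-\tilde\Phi(u)|\le Ce^{-L}$.
\end{proposition}

\section{Subpolynomial cost pricing}\label{sec:pricing}

We can now state the main result. By an operation we mean an arithmetic operation, a comparison, or an evaluation of $\xi$, the gamma function or an elementary function.

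\begin{theorem}\label{thm:main}
Consider the model \eqref{eq:model} with $H\in(0,1)$, $\eta>0$, $|\rho|<1$ and piecewise analytic $\xi$. For every $\varepsilon\in(0,1/3)$, there is a deterministic algorithm that uses at most
\[
\exp\bigl(C(\log\varepsilon^{-1})^{2/3}\bigr)
\]
operations and returns an explicit function $\hat P$, given by \eqref{eq:Phat}, such that $|\hat P(k)-P(k)|\le\varepsilon$ for all $|k|\le\log\varepsilon^{-1}$.
\end{theorem}

Equivalently, $N$ operations give an error $\mathcal{O}(\exp(-(\log N)^{3/2}/C))$. The rest of this section describes the algorithm. The first step is the inversion formula of \citet{Lewis}, for which few frequencies are needed.

\begin{proposition}\label{prop:fourier}
Let $h=\pi/(2L)$. There is $u_*\le\exp(C\sqrt L)$ with the following property. If $|\hat\Phi_j-\Phi(jh)|\le\delta$ whenever $|jh|\le u_*$, then
\begin{equation}\label{eq:Phat}
\hat P(k)=e^k-\frac{he^{k/2}}{2\pi}\re\sum_{|jh|\le u_*}\frac{\hat\Phi_je^{-\ii jhk}}{j^2h^2+1/4}
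\end{equation}
satisfies $|\hat P(k)-P(k)|\le Ce^{L/2}(\delta+e^{-L})$ for $|k|\le L$.
\end{proposition}

It remains to compute $\tilde\Phi(u)$ for a fixed $u$. For an adapted, possibly complex, process $\varsigma$, define
\begin{equation}\label{eq:M}
M_{\tau,\tau'}[\varsigma]=\exp\Bigl(z\rho\int_\tau^{\tau'}\varsigma_s\,dw_s-\frac{z^2\rho^2+|z|^2}{2}\int_\tau^{\tau'}\varsigma_s^2\,ds\Bigr).
\end{equation}
Conditioning on $W$ as in \citet{RT}, and using that $z^2-z=-|z|^2$, we obtain $\Phi(u)=\E M_{-\infty,\tau_1}[\sigma]$ and $\tilde\Phi(u)=\E M_{\tau_0,\tau_1}[\tilde\sigma]$.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the inner product and norm of the complex $L_2$ space of the standard Gaussian measure on $\R^m$. Then
\[
\tilde\Phi(u)=\langle f(\tau_0,\cdot),1\rangle,\qquad\text{where}\qquad
f(\tau,\mv y)=\E\bigl(M_{\tau,\tau_1}[\tilde\sigma]\mid\mv Y_\tau=\mv y\bigr).
\]
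With $D=\mv b^\top\nabla$, the corresponding generator is
\begin{equation}\label{eq:generator}
\G_\tau=\tfrac12D^2+(\mv A\mv y)^\top\nabla+z\rho\,\tilde\sigma(\tau,\mv c^\top\mv y)D-\tfrac12|z|^2\tilde\sigma(\tau,\mv c^\top\mv y)^2 .
\end{equation}
The bound \eqref{eq:influence} makes $f$ very smooth in all but a few directions, uniformly in $u$ and $L$.

\begin{proposition}\label{prop:smooth}
There is $r\in(0,1]$, depending only on the model, such that, with $r_i=re^{\kappa\sqrt i/2}$,
\begin{equation}\label{eq:derivatives}
|\partial^{\beta}f(\tau,\mv y)|\le\beta!\prod_{i=1}^mr_i^{-\beta_i}
\end{equation}
for all $u\in\R$, $\tau\in[\tau_0,\tau_1]$, $\mv y\in\R^m$ and multi-indices $\beta$, where the derivatives are in $\mv y$. Further, $f$ is continuous, $f(\tau_1,\cdot)=1$, and $\partial_\tau f=-\G_\tau f$ except at the breakpoints of $\xi(e^\tau)$.
\end{proposition}

Let $e_\alpha$, $\alpha\in\mathbb N_0^m$, be the orthonormal Hermite polynomials. For an integer $n\ge2$, set $K=n+\lceil3n^2/r^2\rceil$ and $i_0=\lceil(2\kappa^{-1}\log(K/r^2))^2\rceil$, and define
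\begin{equation}\label{eq:Lambda}
\Lambda=\Bigl\{\alpha\in\mathbb N_0^m:\ \max_i\alpha_i\le K,\ \ \sum_{i>i_0}\alpha_i\sqrt i\le\frac{4n}{\kappa}\Bigr\}.
\end{equation}
Let $\Pi$ be the orthogonal projection onto the span of $\{e_\alpha:\alpha\in\Lambda\}$.

\begin{proposition}\label{prop:hermite}
We have $|\Lambda|\le\exp(Cn^{2/3})$. Every function $f$ on $\R^m$ that satisfies \eqref{eq:derivatives} also satisfies $\|f-\Pi f\|^2\le Cme^{-n}$.
\end{proposition}

To find the expansion of $f$, we project the pricing equation. Let $\mv G(\tau)=\Pi\G_\tau\Pi$, viewed as a $|\Lambda|\times|\Lambda|$ matrix, and let $v$ solve
\begin{equation}\label{eq:galerkin}
v'(\tau)=-\mv G(\tau)v(\tau),\qquad v(\tau_1)=1 .
\end{equation}
The breakpoints of $\xi(e^\tau)$ divide $[\tau_0,\tau_1]$ into a bounded number of pieces. Around each piece, we continue $\tilde\sigma$, $\G_\tau$ and $\mv G$ holomorphically in $\tau$. The next result shows that \eqref{eq:galerkin} is stable, also at complex times.

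\begin{proposition}\label{prop:stable}
There is $C_1$, depending only on the model, such that the following holds. Let $|u|\le e^L$, let $\tau\in\mathbb C$ be within distance $1/(C_1L)$ of a piece, and let $p$ be a polynomial of degree at most $K$ in each variable. Then
\[
\re\langle\G_\tau p,p\rangle\le0\qquad\text{and}\qquad\|\G_\tau^*p\|\le Ke^{C_1L}\|p\|,
\]
where $\G_\tau^*$ is the formal adjoint.
\end{proposition}

From now on, we take $n=\lceil2(C_1+2)L\rceil$.

\begin{proposition}\label{prop:galerkin}
If $|u|\le e^L$, then $|\tilde\Phi(u)-\langle v(\tau_0),1\rangle|\le Ce^{-L}$.
\end{proposition}

The norm of $\mv G$ can be exponentially large in $L$, so an explicit scheme for \eqref{eq:galerkin} needs exponentially many steps. Their product can, however, be formed by repeated doubling.

\begin{proposition}\label{prop:time}
If $|u|\le e^L$, then $\langle v(\tau_0),1\rangle$ can be computed with error at most $Ce^{-L}$ in $L^C|\Lambda|^3$ operations, by the method in Appendix~\ref{app:doubling}.
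\end{proposition}

Theorem~\ref{thm:main} now follows. For large $L$ we have $u_*\le e^L$. By Propositions~\ref{prop:model}, \ref{prop:galerkin} and \ref{prop:time}, we obtain values $\hat\Phi_j$ with error $\delta\le Ce^{-L}$. Proposition~\ref{prop:fourier} then gives $|\hat P(k)-P(k)|\le Ce^{-L/2}$ for $|k|\le L$, which suffices if $L=\lceil2\log(C/\varepsilon)\rceil$. There are $\exp(\mathcal O(\sqrt L))$ frequencies. By Proposition~\ref{prop:hermite}, each of them costs $L^C|\Lambda|^3=\exp(\mathcal O(L^{2/3}))$ operations.

\begin{remark}
Theorem~\ref{thm:main} is stated for exact arithmetic, and we do not give a complete rounding analysis. The doubling does not, however, rely on numbers with exponentially many digits, since the recursion in Appendix~\ref{app:doubling} tolerates an error $\exp(-\mathcal O(L^2))$ at every level.
\end{remark}

\section{Comparison of computational costs}\label{sec:comparison}

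Table~\ref{tab:costs} compares the method with the main alternatives. The simulation methods are credited with the weak order $r_w=\min(3H+1/2,1)$, whether or not it has been proved for the put payoff. The multilevel cost is the standard bound for weak order $r_w$ and strong order $H$. The cost of the tensor grid is a lower bound, obtained from two points for each of the roughly $\log^2\varepsilon^{-1}$ factors.

\begin{table}[h]
\centering
\caption{Asymptotic cost of an error $\varepsilon$ when $H<1/2$. For the Monte Carlo methods, the error is the root mean squared error and logarithmic factors are omitted.}
\label{tab:costs}
\medskip
\small
\begin{tabular}{lll}
\toprule
Method & Type & Cost\\
\midrule
Monte Carlo on a time grid & randomized & $\varepsilon^{-2-1/r_w}$\\
Multilevel Monte Carlo \citep{Giles} & randomized & $\varepsilon^{-2-(1-2H)/r_w}$\\
Markov approximation on a tensor grid & deterministic & $\exp(\Omega(\log^2\varepsilon^{-1}))$\\
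Proposed & deterministic & $\exp(\mathcal O((\log\varepsilon^{-1})^{2/3}))$\\
\bottomrule
\end{tabular}
\end{table}

The ordering of the factors is what produces the gain. The polynomials of total degree $L$ in $L^2$ variables already span a space of dimension $\exp(\Theta(L\log L))$. In \eqref{eq:Lambda}, a degree in the $i$th variable has weight $\sqrt i$, and the number of multi-indices of weight $\mathcal O(L)$ is only $\exp(\mathcal O(L^{2/3}))$.

\section{Discussion}\label{sec:discussion}

We have shown that European options in the rough Bergomi model can be priced with an error that decreases faster than every power of the computational cost. Thus, the low orders of convergence of time discretizations do not reflect the complexity of the pricing problem. No smallness of $\eta$ or $T$ is needed, and the payoff is not smoothed.

The result is asymptotic. The constants have not been optimized, and they grow as $H\to0$ or $|\rho|\to1$. We have not implemented the method, and do not claim that it is faster than simulation at the accuracies used in practice. Whether the exponent $2/3$ can be lowered is open.

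Two cases are not covered. For $|\rho|=1$, the sector \eqref{eq:sector} on which the proofs rely collapses to a half-line. For American options, the value function is not analytic across the exercise boundary, so Proposition~\ref{prop:smooth} is unavailable. On the other hand, the only properties of $g$ that we use are those in Theorem~\ref{thm:rational} and the availability of $\hat g$. We therefore expect the method to apply to other exponential functionals of fractional processes, such as the Laplace functional of a log-Gaussian Cox process on an interval with a Mat\'ern log-intensity.

\appendix

\section{Doubling algorithm and proof of Proposition~\ref{prop:time}}\label{app:doubling}

The algorithm alternates squaring and interpolation, as in the phase flow method of \citet{YC}. We use two facts about interpolation in $q+1$ Chebyshev points of an interval \citep[Theorems 8.2 and 15.2]{Tref}. First, if a function is holomorphic and bounded by $B$ inside the Bernstein ellipse with parameter $2$, then the error is at most $4B2^{-q}$. Second, the Lebesgue constant is at most $1+\frac2\pi\log(q+1)$, and thus at most $q$ for $q\ge2$. Both facts extend to matrices in the spectral norm by testing with unit vectors.

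\begin{lemma}\label{lem:doubling}
Let $0<\Delta\le1\le R$. Let $\mv G$ be an $N\times N$ matrix function that is holomorphic in the $\Delta$-neighborhood of $[a,a+\Delta]$, and there satisfies $\|\mv G\|\le R$ and $\re\langle\mv Gv,v\rangle\le0$ for all $v$. Let $\mv Q$ be the matrix that maps $v(a+\Delta)$ to $v(a)$ for solutions of $v'=-\mv Gv$. Let $J\ge16$ be an integer with $2^J\ge R^2$. From the values of $\mv G$ at $J^2+1$ specified points of $[a,a+\Delta]$, each given with error at most $2^{-J^2}$, one can compute $\mv Q$ with error at most $5R^22^{-J}$ in $\mathcal O(J^5N^3)$ operations.
\end{lemma}

\begin{proof}
Let $\delta=\Delta2^{-J}$ and $q=J^2$. For $j=0,\ldots,J$, let $I_j=[a,a+\Delta-2^j\delta]$ and
\[
\mv Q_0(t)=\mv I+\delta\mv G(t),\qquad \mv Q_{j+1}(t)=\mv Q_j(t)\mv Q_j(t+2^j\delta).
\]
The assumptions give $\|\mv I+\delta\mv G\|^2\le1+\delta^2R^2$. Hence any product of at most $2^J$ such factors has norm at most $e^{1/2}<2$. In particular, $\mv Q_j$ is holomorphic and bounded by $2$ in the $\Delta$-neighborhood of $I_j$, which contains the Bernstein ellipse of $I_j$ with parameter $2$.

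The exact propagators are contractions, and $\|\mv G'\|\le R/\Delta$ on $[a,a+\Delta]$ by Cauchy's estimate. Therefore, the exact propagator from $t+\delta$ to $t$ differs from $\mv Q_0(t)$ by at most $\delta^2(R^2+R/\Delta)$. Telescoping gives
\[
\|\mv Q-\mv Q_J(a)\|\le2\cdot2^J\delta^2(R^2+R/\Delta)\le4R^22^{-J}.
\]

The algorithm stores approximate values of $\mv Q_j$ at the $q+1$ Chebyshev points of $I_j$, which for $j=J$ reduce to the point $a$. If $t\in I_{j+1}$, then $t$ and $t+2^j\delta$ lie in $I_j$. The values at level $j+1$ are thus obtained by interpolating at level $j$ and multiplying.

Let $\epsilon_j$ be the largest error in the stored values, and set $E_j=\epsilon_j+2^{-q}$, so that $E_0\le2\cdot2^{-q}$. The interpolated values have error at most $q\epsilon_j+8\cdot2^{-q}\le8qE_j$. As long as this is at most one, multiplication increases it by at most a factor $5$, and so $E_{j+1}\le41qE_j$. By induction, $E_j\le2(41q)^j2^{-q}$. For $j\le J$ and $J\ge16$, this bound is at most $2^{-J}$, which also justifies the assumption $8qE_j\le1$ for $j<J$. Finally, each level costs $\mathcal O(q^2N^2+qN^3)$ operations.
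\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:time}]
The set $\Lambda$ is downward closed, so it can be listed in $L^C|\Lambda|^2$ operations. The vector $\mv c$ is found by partial fractions in $L^C$ operations.

Divide the pieces of $[\tau_0,\tau_1]$ into a total of $\mathcal O(L^2)$ intervals of length at most $1/(C_1L)$. By Proposition~\ref{prop:stable}, Lemma~\ref{lem:doubling} applies on each of them with $R=Ke^{C_1L}$. Choose $J=\mathcal O(L)$ such that $5R^22^{-J}\le e^{-2L}$. Since the exact propagators are contractions, the product of the computed ones has error at most $(1+e^{-2L})^{CL^2}-1\le Ce^{-L}$.

It remains to evaluate $\mv G(\tau)$ for real $\tau$ with error $2^{-J^2}$. The matrices of $D$ and of the first two terms of \eqref{eq:generator} are explicit, by \eqref{eq:ladder} and \eqref{eq:G0} below. Also, $D$ maps the range of $\Pi$ into itself, with norm at most $e^{CL}$. It is thus enough to find the projections of the multiplication operators $\tilde\sigma(\tau,\mv c^\top\mv y)^j$, $j=1,2$, with error $e^{-CL^2}$.

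By Lemma~\ref{lem:chi} below, the functions $\tilde\sigma(\tau,\cdot)^j$ are $2\pi\ell$-periodic, holomorphic, and bounded by $e^{CL}$ for $|\im x|\le1$. Their Fourier coefficients of order $s$ are therefore bounded by $e^{CL-|s|/\ell}$. Trigonometric interpolation in $\mathcal O(L^3)$ points gives the required uniform error, and a uniform error bounds the error of the multiplication operator. Finally, $\langle e^{\ii t\mv c^\top\mv y}e_\alpha,e_\beta\rangle$ is a product of $m$ univariate integrals of the form
\[
\E[e^{\ii sY}p(Y)]=e^{-s^2/2}\,\E p(Y+\ii s),\qquad Y\sim\mathcal N(0,1),
\]
where $p$ is a polynomial of degree at most $2K$. Each of these is computed exactly in $L^C$ operations.
\end{proof}

\section{Collected proofs}\label{app:proofs}

We begin with two lemmas. In the second, and in the rest of the appendix, $\theta=\frac12\arccos(\rho^2)>0$.

\begin{lemma}\label{lem:chi}
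For real $x$ and $y\in[-1,1]$, we have $|\chi'(x)|\le1$ and
\[
|\chi(x)|\le\min(|x|,\pi\ell/2),\qquad|\chi(x)-x|\le\frac{|x|^{2L+3}}{\ell^{2L+2}},\qquad|\chi(x+\ii y)-\chi(x)|\le2|y| .
\]
\end{lemma}

\begin{proof}
The numbers $a_n=4^{-n}\binom{2n}n$ are positive and decreasing. They satisfy $\sum_na_ns^{2n}=(1-s^2)^{-1/2}$ and $\sum_na_n/(2n+1)=\pi/2$. Since $\chi'(x)=\cos(x/\ell)\sum_{n\le L}a_n\sin^{2n}(x/\ell)$, the bounds on $|\chi'|$ and $|\chi|$ follow. For $|x|<\pi\ell/2$,
\[
0\le1-\chi'(x)=\cos(x/\ell)\sum_{n>L}a_n\sin^{2n}(x/\ell)\le\sin^{2L+2}(x/\ell)\le(x/\ell)^{2L+2}.
\]
For other $x$, we have $0\le1-\chi'(x)\le2\le(x/\ell)^{2L+2}$. Integration gives the bound on $\chi(x)-x$. Finally, $\chi'$ is a trigonometric polynomial of degree at most $\ell$ in $x/\ell$ and is bounded by one on $\R$. The maximum principle gives $|\chi'(x+\ii y)|\le e^{|y|}$, and $e^{|y|}-1\le2|y|$.
\end{proof}

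\begin{lemma}\label{lem:sector}
Let $\varsigma$ be a bounded adapted process with values in the sector
\begin{equation}\label{eq:sector}
\{\varsigma\in\mathbb C:|\arg\varsigma|\le\theta\},\qquad\text{on which}\qquad\re\varsigma^2\ge\rho^2|\varsigma|^2 .
\end{equation}
Then $\E|M_{\tau,\tau'}[\varsigma]|\le1$.
\end{lemma}

\begin{proof}
Write $z\rho\varsigma=a_1+\ii a_2$ with $a_1,a_2$ real. By \eqref{eq:M},
\begin{equation}\label{eq:absM}
|M_{\tau,\tau'}[\varsigma]|=\exp\Bigl(\int a_1\,dw-\frac12\int a_1^2\,ds\Bigr)\exp\Bigl(\frac12\int\bigl(a_2^2-|z|^2\re\varsigma^2\bigr)ds\Bigr).
\end{equation}
The first factor has mean one. The second is at most one, because $a_2^2\le|z|^2\rho^2|\varsigma|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Let $B_i(s)=\prod_{j\le i}(s-p_j)/(s+p_j)$. Taking Laplace transforms in $\mv\varphi'=\mv A\mv\varphi$, $\mv\varphi(0)=\mv b$, gives $(s+p_i)\hat\varphi_i=b_i(1-\sum_{j<i}b_j\hat\varphi_j)$. By induction, the last bracket equals $B_{i-1}$, so that
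\begin{equation}\label{eq:TM}
\hat\varphi_i(s)=\frac{\sqrt{2p_i}}{s+p_i}B_{i-1}(s).
\end{equation}
The poles are simple. Partial fractions thus show that $\varphi_i$ lies in $\mathcal E_i$, the span of $e^{-p_1x},\ldots,e^{-p_ix}$. Since $\mv A+\mv A^\top=-\mv b\mv b^\top$,
\[
\int_0^\infty\mv\varphi\mv\varphi^\top dx=-\int_0^\infty\frac d{dx}\bigl(e^{x\mv A}e^{x\mv A^\top}\bigr)dx=\mv I .
\]
This proves (i), the equation for $\mv Y$ being immediate from $\mv\varphi(x)=e^{x\mv A}\mv b$.

For $\lambda>0$, the inner product of $e^{-\lambda x}$ and $\varphi_i$ is $\hat\varphi_i(\lambda)$. By \eqref{eq:TM}, $2\lambda\hat\varphi_i(\lambda)^2=B_{i-1}(\lambda)^2-B_i(\lambda)^2$. Summing over $i$ shows that the distance from $e^{-\lambda x}$ to $\mathcal E_m$ is $|B_m(\lambda)|/\sqrt{2\lambda}$.

Let $s\ge0$ be the largest integer with $s(s+1)/2\le m$, so that $s\ge\sqrt m-2$. Given $\lambda\ge1/2$, choose $j\ge0$ with $2^{j-1}\le\lambda\le2^j$. If $j<s$, then $s-j$ of the numbers $p_1,\ldots,p_m$ with this $j$ in \eqref{eq:poles} lie in $[\lambda,3\lambda]$. Each contributes a factor of modulus at most $1/2$ to $B_m(\lambda)$, and all other factors have modulus at most one. Hence, for every $j$,
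\[
|B_m(\lambda)|\le\min(1,2^{j-s})\le(2\lambda2^{-s})^{H/2}.
\]
By the binomial series, $g(x)=\sum_{n\ge0}\gamma_ne^{-(n+1/2)x}$ with $|\gamma_n|\le C(n+1)^{-H-1/2}$, and the series converges absolutely in $L_2$. Therefore,
\[
\|g-g_m\|_{L_2}\le C2^{-Hs/2}\sum_{n\ge0}(n+1)^{-H-1/2}(2n+1)^{H/2-1/2}\le Ce^{-\kappa\sqrt m},
\]
which is (ii).

For (iii), let $\mathcal T_x\phi=\phi(x+\cdot)$. This is a contraction on $L_2(0,\infty)$ that maps each $\mathcal E_i$ into itself. Since $\mathcal T_xg_m=\mv c^\top e^{x\mv A}\mv\varphi$ and $\mathcal T_xg_{i-1}$ is orthogonal to $\varphi_i$, we have
\[
|(\mv c^\top e^{x\mv A})_i|=\Bigl|\int_0^\infty\mathcal T_x(g_m-g_{i-1})\,\varphi_i\Bigr|\le\|g_m-g_{i-1}\|_{L_2}\le\|g-g_{i-1}\|_{L_2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Let $\|\cdot\|_p$ denote the $L_p$ norm of a random variable, and set $\tilde U_\tau=\mv c^\top\mv Y_\tau$. The variables $U_\tau$ and $\tilde U_\tau$ are jointly Gaussian with variances at most one. By Theorem~\ref{thm:rational}(ii) and the choice of $m$, $\|U_\tau-\tilde U_\tau\|_4\le Ce^{-2L}$. By Lemma~\ref{lem:chi} and the Gaussian moment bound $\|\tilde U_\tau\|_p\le\sqrt p$,
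\[
\|\chi(\tilde U_\tau)-\tilde U_\tau\|_4\le\frac{(8L+12)^{L+3/2}}{(2L+1)^{2L+2}}\le Ce^{-2L}.
\]
The mean value theorem, the bound $|\chi(x)|\le|x|$ and H\"older's inequality now give, for $j=1,2$ and $\tau\le\tau_1$,
\[
\|\sigma_\tau^j-\tilde\sigma_\tau^j\|_2\le Ce^{j\tau/2}e^{-2L}\qquad\text{and}\qquad\|\sigma_\tau^j\|_2\le Ce^{j\tau/2}.
\]
We use the first bound on $[\tau_0,\tau_1]$ and the second on $(-\infty,\tau_0)$. The It\^o isometry and Minkowski's inequality yield $\|\log S_T-\log\tilde S\|_2\le Ce^{-2L}$.

For real $a,b$, we have $|e^{za}-e^{zb}|\le|z||a-b|(e^{a/2}+e^{b/2})$. Since $\E S_T\le1$ and $\E\tilde S\le1$, the Cauchy--Schwarz inequality gives $|\Phi(u)-\tilde\Phi(u)|\le C|z|e^{-2L}\le Ce^{-L}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fourier}]
We first bound $\Phi$. Let $I=\int_0^TV_t\,dt$. For the real process $\sigma$, we have $a_1^2+a_2^2=\rho^2|z|^2\sigma^2$ in \eqref{eq:absM}, and thus
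\[
|M_{-\infty,\tau_1}[\sigma]|=\exp\Bigl(\int2a_1\,dw-\frac12\int(2a_1)^2ds\Bigr)^{1/2}\exp\Bigl(-\frac12(1-\rho^2)|z|^2I\Bigr).
\]
The stochastic exponential has mean at most one, so $|\Phi(u)|^2\le\E\exp(-(1-\rho^2)|z|^2I)$. By Jensen's inequality, $I\ge Te^{\mathcal N}$, where $\mathcal N=T^{-1}\int_0^T\log V_t\,dt$ is Gaussian. Therefore,
\[
|\Phi(u)|^2\le\mathbb P(\mathcal N<-\log|z|)+\exp(-(1-\rho^2)T|z|).
\]
This shows that $|\Phi(u)|\le Ce^{-L}$ for $|u|>u_*=\exp(C\sqrt L)$.

Next, define
\[
\psi(k)=\E\bigl[S_T^{1/2}e^{-|\log S_T-k|/2}\bigr]=e^{-k/2}\,\E\min(S_T,e^k).
\]
Then $P(k)=e^k-e^{k/2}\psi(k)$, and $0\le\psi(k)\le e^{-|k|/2}$ because $\E S_T\le1$. Since $2\pi/h=4L$, Poisson summation gives
\[
\frac h{2\pi}\sum_{j\in\mathbb Z}\frac{e^{\ii jhx}}{j^2h^2+1/4}=\sum_{j\in\mathbb Z}e^{-|x+4Lj|/2},\qquad x\in\R .
\]
At $x=0$, this shows that the weights on the left sum to $\coth L\le2$. Setting $x=\log S_T-k$, multiplying by $S_T^{1/2}$ and taking expectations, we obtain
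\[
\frac h{2\pi}\sum_{j\in\mathbb Z}\frac{\Phi(jh)e^{-\ii jhk}}{j^2h^2+1/4}=\sum_{j\in\mathbb Z}\psi(k+4Lj).
\]
For $|k|\le L$, the terms with $j\ne0$ on the right sum to at most $Ce^{-3L/2}$. Removing the terms with $|jh|>u_*$ on the left, and replacing $\Phi(jh)$ by $\hat\Phi_j$, changes the sum by at most $Ce^{-L}+2\delta$. Multiplying by $e^{k/2}\le e^{L/2}$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Let $d_0=\min(1,\theta/(\eta T^H))$. For real $s\le\tau_1$ and $|\im x|\le d_0$, Lemma~\ref{lem:chi} gives
\[
|\arg\tilde\sigma(s,x)|\le\tfrac12\eta T^H|\im\chi(x)|\le\theta .
\]
By \eqref{eq:influence}, we can choose $r\in(0,1]$, independently of $m$, such that $\sum_{i\ge1}2r_i\|g-g_{i-1}\|_{L_2}\le d_0$. Given $\mv Y_\tau=\mv y$, we have
\[
\mv c^\top\mv Y_s=\mv c^\top e^{(s-\tau)\mv A}\mv y+\int_\tau^sg_m(s-t)\,dw_t,\qquad s\ge\tau .
\]
We use this formula to define $f(\tau,\mv y)$ for $\mv y\in\mathbb C^m$ with $|\im y_i|<2r_i$ for all $i$. For such $\mv y$, \eqref{eq:influence} shows that $|\im\mv c^\top\mv Y_s|\le d_0$. Hence $\tilde\sigma_s$ stays in the sector \eqref{eq:sector}, and $|f(\tau,\mv y)|\le1$ by Lemma~\ref{lem:sector}.

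The function $\tilde\sigma(s,\cdot)$ is entire and periodic, so it is bounded on horizontal strips, as are its derivatives, uniformly in $s\in[\tau_0,\tau_1]$. Thus the exponent in \eqref{eq:M} is holomorphic in $\mv y$ with values in every $L_p$, and it has all exponential moments, uniformly in $\mv y$. It follows that $f(\tau,\cdot)$ is holomorphic. Cauchy's estimate on the polydisc with radii $r_i$ gives \eqref{eq:derivatives}.

Finally, let $\tau<\tau'$. The Markov property and It\^o's formula for $s\mapsto M_{\tau,s}[\tilde\sigma]f(\tau',\mv Y_s)$ give
\[
f(\tau,\mv y)-f(\tau',\mv y)=\int_\tau^{\tau'}\E\bigl(M_{\tau,s}[\tilde\sigma]\,(\G_sf(\tau',\cdot))(\mv Y_s)\mid\mv Y_\tau=\mv y\bigr)\,ds .
\]
By \eqref{eq:derivatives}, $f$ is therefore Lipschitz in $\tau$, with a constant that grows at most linearly in $|\mv y|$. By Vitali's theorem, its derivatives in $\mv y$ are continuous in $\tau$. Dividing by $\tau'-\tau$ gives the equation.
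\end{proof}

The remaining proofs use the adjoint $\partial_i^*=y_i-\partial_i$ and the relations
\begin{equation}\label{eq:ladder}
\partial_ie_\alpha=\sqrt{\alpha_i}\,e_{\alpha-1_i},\qquad\partial_i^*e_\alpha=\sqrt{\alpha_i+1}\,e_{\alpha+1_i},
\end{equation}
where $1_i$ is the $i$th unit multi-index.

\begin{proof}[Proof of Proposition~\ref{prop:hermite}]
Let $\nu(\alpha)=\sum_{i>i_0}\alpha_i\sqrt i$. For $s>0$, summing over all multi-indices $\beta$ supported on $\{i>i_0\}$ gives
\begin{equation}\label{eq:partition}
\log\sum_\beta e^{-s\nu(\beta)}\le-\sum_{i\ge1}\log(1-e^{-s\sqrt i})\le-\int_0^\infty\log(1-e^{-s\sqrt x})\,dx=\frac2{s^2}\sum_{j\ge1}j^{-3}\le\frac3{s^2}.
\end{equation}
Hence $|\Lambda|\le(K+1)^{i_0}\exp(4sn/\kappa+3/s^2)$. We have $i_0\log(K+1)\le C\log^3n$, and the choice $s=n^{-1/3}$ gives $|\Lambda|\le\exp(Cn^{2/3})$.

Let $f_\alpha=\langle f,e_\alpha\rangle$. By \eqref{eq:ladder} and \eqref{eq:derivatives}, for every $\beta$,
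\begin{equation}\label{eq:parseval}
\sum_{\alpha\ge\beta}\frac{\alpha!}{(\alpha-\beta)!}|f_\alpha|^2=\|\partial^\beta f\|^2\le(\beta!)^2\prod_ir_i^{-2\beta_i}.
\end{equation}
First take $\beta=n1_i$. If $\alpha_i>K$, then $\alpha_i!/(\alpha_i-n)!\ge(3n^2/r^2)^n$. Since $r_i\ge r$ and $n!\le n^n$, we get $\sum_{\alpha_i>K}|f_\alpha|^2\le3^{-n}$. The indices with $\max_i\alpha_i>K$ thus contribute at most $me^{-n}$.

Next, let $\beta$ be supported on $\{i>i_0\}$, with all $\beta_i\le K$. By the choice of $i_0$, we have $K/r_i^2\le e^{-\kappa\sqrt i/2}$ for $i>i_0$. In \eqref{eq:parseval}, keep only those $\alpha$ that agree with $\beta$ for all $i>i_0$. For these, $\alpha!/(\alpha-\beta)!=\beta!$, so their total contribution is at most
\[
\beta!\prod_ir_i^{-2\beta_i}\le\prod_{i>i_0}(K/r_i^2)^{\beta_i}\le e^{-\kappa\nu(\beta)/2}.
\]
By \eqref{eq:partition}, the sum of this bound over $\nu(\beta)>4n/\kappa$ is at most $e^{-n}\sum_\beta e^{-\kappa\nu(\beta)/4}\le Ce^{-n}$. The two cases cover all $\alpha\notin\Lambda$.
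\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
For real $x$, we have $|\chi(x)|\le CL$. Hence $\log\tilde\sigma(\tau,x)$ is holomorphic in $\tau$ in a fixed neighborhood of each piece, is real for real $\tau$, and has a $\tau$-derivative bounded by $CL$. If $C_1$ is large, $\tilde\sigma(\tau,x)$ therefore lies in the sector \eqref{eq:sector} for the stated values of $\tau$. Moreover, $\tilde\sigma$ and $\partial_x\tilde\sigma$ are bounded by $e^{CL}$.

Since $y_j=\partial_j+\partial_j^*$ and $\mv A+\mv A^\top=-\mv b\mv b^\top$,
\begin{equation}\label{eq:G0}
\G^0:=\tfrac12D^2+(\mv A\mv y)^\top\nabla=\sum_{i,j}A_{ij}\partial_j^*\partial_i,\qquad\text{and so}\qquad\re\langle\G^0p,p\rangle=-\tfrac12\|Dp\|^2 .
\end{equation}
Writing $\tilde\sigma$ for $\tilde\sigma(\tau,\mv c^\top\mv y)$, we obtain
\begin{align*}
\re\langle\G_\tau p,p\rangle&\le-\tfrac12\|Dp\|^2+|\rho z|\,\|Dp\|\,\|\tilde\sigma p\|-\tfrac12|z|^2\langle(\re\tilde\sigma^2)p,p\rangle\\
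&\le\tfrac12|z|^2\bigl\langle(\rho^2|\tilde\sigma|^2-\re\tilde\sigma^2)p,p\bigr\rangle\le0 .
\end{align*}
Further, with a bar denoting complex conjugation,
\[
\G_\tau^*p=\sum_{i,j}A_{ij}\partial_i^*\partial_jp+\bar z\rho\bigl(\overline{\tilde\sigma}\,D^*p-(\mv b^\top\mv c)\,\overline{\partial_x\tilde\sigma}\,p\bigr)-\tfrac12|z|^2\,\overline{\tilde\sigma}^{\,2}p .
\]
By \eqref{eq:ladder}, $\|\partial_i^*\partial_jp\|$ and $\|\partial_i^*p\|$ are at most $(K+1)\|p\|$. We have $|\mv c|\le1$ and $m\le CL^2$, and all of $|A_{ij}|$, $b_i$ and $|z|$ are at most $e^{CL}$. None of these bounds depends on $K$, so the second claim follows after increasing $C_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:galerkin}]
Let $d=\Pi f-v$. By Proposition~\ref{prop:smooth} and \eqref{eq:galerkin},
\[
d'=-\mv Gd-\Pi\G_\tau(f-\Pi f),\qquad d(\tau_1)=0 .
\]
By the first bound in Proposition~\ref{prop:stable}, the backward propagators of \eqref{eq:galerkin} are contractions. The function $f-\Pi f$ and its derivatives grow at most polynomially, so we may integrate by parts. The second bound in Proposition~\ref{prop:stable} then gives $\|\Pi\G_\tau(f-\Pi f)\|\le Ke^{C_1L}\|f-\Pi f\|$. By Proposition~\ref{prop:hermite} and the choice of $n$,
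\[
\|d(\tau_0)\|\le4L\cdot Ke^{C_1L}\cdot C\sqrt m\,e^{-n/2}\le CL^4e^{-2L}\le Ce^{-L}.
\]
Since $\Pi1=1$, we have $\tilde\Phi(u)-\langle v(\tau_0),1\rangle=\langle d(\tau_0),1\rangle$, and the result follows.
\end{proof}

\end{document}
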